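\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=$(\mathrm{\roman*})$,topsep=5pt}
\setlist[itemize]{itemsep=0pt,topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ok}{\O_k}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\ZZ}{\mathscr{Z}}
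\newcommand{\GG}{\mathfrak{G}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\uni}{\mathrm{u}}
\newcommand{\Mur}{M^{\ur}}
\newcommand{\piab}{\pi_1^{\mathrm{ab}}}
\newcommand{\piram}{\piab(X)^{\geo}_{\mathrm{ram}}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\sn}{\smallskip\noindent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\len}{length}

\title[The ramified part of the abelian fundamental group]{The ramified part of the abelian fundamental group of a $p$-adic curve}
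\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a $p$-adic field with absolute ramification index $e$, and let $R$ be the least $r\ge0$ with $e<(p-1)p^r$. For a curve over $k$ with good reduction and a rational point, we consider the kernel of the specialization map on the abelian geometric fundamental group. We prove that the groups arising in this way over $k$ are exactly the finite abelian groups killed by $p^R$. We also extend the bounds of Gazaki and Hiranouchi from ordinary curves to curves of any $p$-rank, and for ordinary curves we replace them by a formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $k$ of $\Q_p$, with residue field $\F$ and absolute ramification index $e$. Let $X$ be a projective smooth curve over $k$ with a rational point. Suppose that $X$ has \textbf{good reduction}, so that it is the generic fiber of a projective smooth curve $\X$ over $\Ok$, with special fiber $\ol X$. The \textbf{geometric fundamental group} $\piab(X)^{\geo}$ is the kernel of $\piab(X)\to G_k^{\mathrm{ab}}$. It is finite, and the class field theory of Bloch and Saito (\cite{Blo81}, \cite{Sai85}) identifies it with the quotient of $V(X)=\Ker(SK_1(X)\to k^\times)$ by its maximal divisible subgroup. Specialization gives an exact sequence
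\[
0\to\piram\to\piab(X)^{\geo}\to\piab(\ol X)^{\geo}\to0 .
\]
The last term is the group of $\F$-points of the Jacobian of $\ol X$. Our subject is the first term, the \textbf{ramified part}. Write $J$ for the Jacobian of $X$ and $g$ for the genus, and put
\begin{align*}
M&=\max\{n\mid\mu_{p^n}\subset k\}, & N_J&=\max\{n\mid J[p^n]\subset J(k)\},\\
\Mur&=\max\{n\mid\mu_{p^n}\subset k^{\ur}\}, & R&=\min\{r\ge0\mid e<(p-1)p^r\}.
\end{align*}
For $g\ge1$ one has $N_J\le M\le\Mur\le R$.

Kato and Saito showed that the ramified part vanishes if $e<p-1$ (\cite[Proposition 7]{KS83}; see also \cite{Yos02}). When $\ol X$ is ordinary, Gazaki and Hiranouchi (\cite[Theorem 1.1]{GH23}), extending \cite{Hir21}, obtained surjections
\begin{equation}\label{eq:GH}
(\Z/p^{\Mur})^{\oplus g}\surj\piram\surj(\Z/p^{N_J})^{\oplus g}.
\end{equation}
We drop the ordinary hypothesis and determine, for every $p$ and every $k$, all the groups that occur.

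\begin{thm}[\textit{cf.} Corollary \ref{cor:curves} and Theorem \ref{thm:real}]\label{thm:A}
For a finite abelian group $P$, the following are equivalent.
\begin{enumerate}
\item There is a projective smooth curve $X$ over $k$, with good reduction and $X(k)\ne\emptyset$, such that $\piram\simeq P$.
\item $p^RP=0$.
\end{enumerate}
\end{thm}

For an individual curve we prove the following. The case $f=g$ of (i) is \eqref{eq:GH}.

\begin{thm}[\textit{cf.} Corollary \ref{cor:curves}]\label{thm:B}
Let $X$ be a projective smooth curve of genus $g\ge1$ over $k$, with good reduction and $X(k)\neq\emptyset$. Let $f$ be the $p$-rank of $\ol X$.
\begin{enumerate}
\item There are a surjection $\piram\surj(\Z/p^{N_J})^{\oplus(2g-f)}$ and an exact sequence
\[
(\Z/p^{\Mur})^{\oplus f}\to\piram\to Q\to0,
\]
in which $Q$ is a quotient of $(\Z/p^R\oplus\Z/p^M)^{\oplus(g-f)}$.
\item Suppose that $f=g$. Put $n=\Mur$, and let $\widehat J$ be the formal group of $J$. Then the Pontryagin dual of $\piram$ is
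\[
\Hom_{G_k}\bigl(\mu_{p^n},\,J(k^{\ur})[p^n]/\widehat J[p^n]\bigr).
\]
\end{enumerate}
\end{thm}

\begin{rem}
By Theorem \ref{thm:A}, the vanishing theorem of Kato and Saito fails over every $k$ with $e\ge p-1$. Moreover, roots of unity do not control the non-ordinary case. For $p$ odd and $e=p^n$ we have $\Mur=0$ and $R=n$. Over such a field all ordinary curves have trivial ramified part, and yet every finite abelian group killed by $p^n$ occurs.

For an elliptic curve $E$ with supersingular reduction and $E[p]\subset E(k)$, the upper bound in \cite[Theorem 5.9]{GH23} is $(\Z/p^{\Mur+R})^{\oplus2}$. Theorem \ref{thm:B} lowers it to $\Z/p^R\oplus\Z/p^M$, with no condition on $E[p]$.
\end{rem}

The bounds come from translating coverings into homomorphisms $\mu_{p^n}\to J$, as in \cite{KL81}. After this translation, the bound $p^R$ is a special case of Bondarko's theorem on generic fibers of finite flat group schemes (\cite{Bon06}), and we include the short direct proof. It persists for the $p$-primary part under semistable reduction (Proposition \ref{prop:ss}), but not under arbitrary reduction (Remark \ref{rem:bad}).

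The main work is the construction of curves in Section \ref{sec:real}. We start from a surface with a torsor under a connected model of $P$. Such surfaces go back to Godeaux, Serre and Raynaud (\cite{Ray79}; see also \cite[Section 2]{BMS18}). A curve on this surface has at least the coverings we want, and the difficulty is to exclude all others without enlarging $k$. We use curves whose special fiber is a double or triple covering of a hypersurface section, branched at a single closed point. A count shows that most lifts of this special fiber have no unwanted coverings. These curves have large genus. We do not determine which groups occur in a given genus, or among ordinary curves.

\subsection*{Notation}
We use the following throughout.
\begin{itemize}
\item $\varpi$: a uniformizer of $\Ok$. We put $O_i=\Ok/\varpi^i$ and $q=\#\F$.
\item $G_k\supset I_k$: the absolute Galois group of $k$ and its inertia subgroup.
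\item $\Gamma^D$: the Cartier dual of $\Gamma$, and $\omega_\Gamma$: the module of invariant differentials of $\Gamma$.
\end{itemize}
A bar over a scheme or module over $\Ok$ denotes reduction modulo $\varpi$. Group schemes are commutative, and finite ones have $p$-power order. Curves are geometrically connected.

\section{Preliminaries}

\subsection*{Unipotent group schemes}
Let $\Gamma$ be a finite flat group scheme or a $p$-divisible group over $\Ok$. We call $\Gamma$ \textbf{unipotent} if $\Gamma^D$ is connected. The connected-\'etale sequence of $\Gamma^D$ dualizes to
\[
0\to\Gamma^{\mult}\to\Gamma\to\Gamma^{\uni}\to0,
\]
with $\Gamma^{\mult}$ of multiplicative type and $\Gamma^{\uni}$ unipotent. We use the left exact functor
\[
S(\Gamma):=\Hom_{G_k}(\Z_p(1),\Gamma(\ol k)).
\]
For an abelian scheme $\A$ over $\Ok$, put
\[
\Sigma(\A):=S(\A[p^\infty])/S(\A[p^\infty]^{\mult})\subset S(\A[p^\infty]^{\uni}).
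\]
The next lemma is essentially known; compare \cite{Bon06} for (i) and \cite{WW80} for the groups used in (ii).

\begin{lem}\label{lem:uni}
\begin{enumerate}
\item If $\Gamma$ is unipotent, then $p^RS(\Gamma)=0$.
\item If $P$ is a finite abelian group with $p^RP=0$, then $P\simeq S(\M)$ for a unipotent finite flat group scheme $\M$ over $\Ok$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $h\in S(\Gamma)$ of order $p^n>1$, and let $\Spec\Lambda\subset\Gamma$ be the schematic closure of its image. The dual of $\Spec\Lambda$ is connected with generic fiber $\Z/p^n$. A generator of the latter extends to an $\Ok$-point, which is a unit $u_0\in1+\varpi\Lambda$ of order $p^n$.

For $u\in1+\varpi\Lambda$ put $w(u)=\sup\{w\mid u-1\in\varpi^w\Lambda\}$. We have
\[
u^p-1\equiv p(u-1)+(u-1)^p\pmod{p(u-1)^2}.
\]
If $e/(p-1)<w(u)<\infty$, then $w(u^p)=w(u)+e$, so $u$ has infinite order. If $w(u)\le e/(p-1)$, then $w(u^p)\ge pw(u)$. Hence $p^{n-1}\le w(u_0^{p^{n-1}})\le e/(p-1)$, which means $n\le R$.

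\sn
(ii) We may assume $P=\Z/p^n$ with $1\le n\le R$. The polynomial $((1+\varpi y)^{p^n}-1)/\varpi^{p^n}$ is monic. It is also integral: if $0<i<p^n$ has $p$-adic valuation $j$, then $\binom{p^n}{i}\varpi^i$ has valuation
\[
e(n-j)+i\ge(p-1)p^{n-1}(n-j)+p^j\ge p^n.
\]
It therefore defines a finite flat subgroup $\M$ of $\Spec\Ok[y,(1+\varpi y)^{-1}]$, with group law $y+y'+\varpi yy'$. The generic fiber of $\M$ is $\mu_{p^n}$, and its special fiber lies in $\Ga$.
\end{proof}

\subsection*{Torsors and the Picard scheme}
Let $\X\to T$ be a projective flat curve with geometrically reduced and connected fibers and a section. For a finite flat group scheme $\M$ over $T$, there is a functorial isomorphism
\begin{equation}\label{eq:Ray}
H^1_{\mathrm{fppf}}(\X,\M^D)/H^1_{\mathrm{fppf}}(T,\M^D)\simeq\Hom_T(\M,\Pic^0_{\X/T})
\end{equation}
by \cite[Proposition 6.2.1]{Ray70}.

\begin{lem}\label{lem:dict}
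Let $\X$ be a projective smooth curve over $\Ok$ with a section. Let $X$ be its generic fiber and $\J=\Pic^0_{\X/\Ok}$. Then $\piram$ is Pontryagin dual to $\Sigma(\J)$.
\end{lem}
\begin{proof}
The finite group $\piram$ is a $p$-group, and $\pi_1(\X)\simeq\pi_1(\ol X)$, by \cite[Expos\'e X]{SGA1}. By \eqref{eq:Ray}, the $\Z/p^n$-valued characters of $\piab(X)^{\geo}$ form the group $\Hom_k(\mu_{p^n},J)$, and those of $\piab(\ol X)^{\geo}$ form its subgroup $\Hom_{\Ok}(\mu_{p^n},\J)$. A homomorphism $\mu_{p^n}\to\J$ factors through $\J[p^\infty]^{\mult}$. Conversely, a homomorphism between the generic fibers of groups of multiplicative type extends, since their duals are \'etale. Now let $n\to\infty$.
\end{proof}

\section{Abelian varieties}

\subsection*{Upper and lower bounds}

\begin{thm}\label{thm:AV}
Let $\A$ be a principally polarized abelian scheme over $\Ok$ of relative dimension $g\ge1$, with generic fiber $A$. Let $f$ be the $p$-rank of $\ol A$.
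\begin{enumerate}
\item $p^R\Sigma(\A)=0$.
\item If $A[p^N]\subset A(k)$, then $\Sigma(\A)$ contains $(\Z/p^N)^{\oplus(2g-f)}$.
\item There is a subgroup $\Sigma'\subset\Sigma(\A)$ which embeds in $(\Z/p^R\oplus\Z/p^M)^{\oplus(g-f)}$, such that $\Sigma(\A)/\Sigma'$ embeds in $(\Z/p^{\Mur})^{\oplus f}$.
\item If $f=g$ and $n=\Mur$, then $\Sigma(\A)\simeq\Hom_{G_k}(\mu_{p^n},A(k^{\ur})[p^n]/\widehat A[p^n])$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\Gamma=\A[p^\infty]$. Assertion (i) follows from Lemma \ref{lem:uni} (i).

\sn
(ii) The Weil pairing gives $\mu_{p^N}\subset k$. Hence $S(\Gamma)[p^N]$ and $S(\Gamma^{\mult})[p^N]$ are free $\Z/p^N$-modules of ranks $2g$ and $f$. Their quotient embeds in $\Sigma(\A)$.

\sn
(iii) The group $\Gamma'=\Gamma^\circ/\Gamma^{\mult}$ is unipotent of height $2(g-f)$, and
\[
0\to S(\Gamma')\to S(\Gamma^{\uni})\to S(\Gamma^{\et})
\]
is exact. Put $\Sigma'=\Sigma(\A)\cap S(\Gamma')$. As $\Gamma^{\et}(\ol k)$ is unramified of corank $f$, the group $S(\Gamma^{\et})$ embeds in $(\Z/p^{\Mur})^{\oplus f}$.

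The group $S(\Gamma')$ embeds in $(\Z/p^R)^{\oplus2(g-f)}$. It remains to show that it does not contain $(\Z/p^{M+1})^{\oplus(g-f+1)}$. Otherwise $\Gamma'[p^{M+1}](\ol k)$ has a free summand of rank $g-f+1$ on which $G_k$ acts by the cyclotomic character $\chi$. The Weil pairing on $\Gamma'[p^{M+1}](\ol k)$ is perfect, so this summand is not isotropic modulo $p$. Two of its elements therefore pair to a primitive $p^{M+1}$-th root of unity. Equivariance gives $\chi^2\equiv\chi\bmod p^{M+1}$, contrary to the definition of $M$.

\sn
(iv) Here $\Sigma(\A)$ consists of those $h\in S(\Gamma^{\et})=\Hom_{G_k}(\mu_{p^n},\Gamma^{\et}(\ol k))$ that lift to $S(\Gamma)$. The obstruction lies in $H^1(G_k,D)$, where $D=\Hom(\Z_p(1),\Gamma^{\mult}(\ol k))$ is divisible and unramified. The eigenvalues of Frobenius on $D$ are the inverses of the unit roots of $\ol A$, and these differ from $1$ by Weil's theorem. Thus $H^1(G_k/I_k,D)=0$, and $H^1(G_k,D)$ injects into $H^1(I_k,D)$. So $h$ lifts if and only if it has an $I_k$-equivariant lift. After changing such a lift by an element of $D$, we may assume that $p^n$ kills it. Since $I_k$ acts trivially on $\mu_{p^n}$, such a lift exists precisely when $h$ has values in the image of $A(k^{\ur})[p^n]$.
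\end{proof}

\subsection*{Lifting subgroups of order $p$}
We next give a criterion for $\Sigma(\A)=0$ that involves only $\A\otimes O_3$. Let $\GG$ be the set of isomorphism classes of unipotent finite flat group schemes over $\Ok$ with generic fiber $\mu_p$. It is finite by \cite{TO70}. For $G\in\GG$, the group $\ol G$ is $\alpha_p$ or is \'etale. In both cases $\Hom(\ol G,\Ga)$ and $\Ext^1(\ol G,\Ga)$ have dimension one (\textit{cf.} \cite{Oor66}), and we fix an identification $\Ext^1(\ol G,\Ga)=\F$.

Let $\ol A$ be an abelian variety over $\F$, and put
\[
\ol V=\Lie\ol A,\qquad \ol W=H^1(\ol A,\O)^*.
\]
Recall that $H^1(\ol A,\O)=\Ext^1(\ol A,\Ga)$ (\cite[Chapter VII]{Ser88}). Pulling back extensions along a homomorphism $\iota\colon\ol G\to\ol A$ thus defines an element $\omega_\iota\in\ol W$.

\begin{lem}\label{lem:form}
The map $\iota\mapsto\omega_\iota$ is additive and injective. There is $c_G\in\F$, depending only on $G$, such that $\omega_\iota(Fv)=(c_G\,\omega_\iota(v))^p$ for all $v\in H^1(\ol A,\O)$, where $F$ is the Frobenius.
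\end{lem}
\begin{proof}
Additivity is clear. If $\iota\neq0$, then $\iota$ is a closed immersion, and
\[
0\to\Hom(\ol G,\Ga)\to\Ext^1(\ol A/\ol G,\Ga)\to\Ext^1(\ol A,\Ga)\xrightarrow{\omega_\iota}\F
\]
is exact. The two $\Ext$ groups have the same dimension, so $\omega_\iota\ne0$. The Frobenius of $\Ga$ acts on $\Ext^1(\ol G,\Ga)=\F$ by $\lambda\mapsto(c_G\lambda)^p$ for some $c_G$, and it commutes with pullback.
\end{proof}

The lifts to $O_{i+1}$ of an abelian scheme over $O_i$ with special fiber $\ol A$ form a torsor under $H^1(\ol A,\O)\otimes\ol V=\Hom(\ol W,\ol V)$ (\cite[Section 2.2]{Oor71}). Parts (i) and (ii) below are standard deformation theory.

\begin{lem}\label{lem:ob}
Let $i\ge1$ and $G\in\GG$. Let $\A$ be an abelian scheme over $O_{i+1}$ with special fiber $\ol A$, and let $\iota\colon G\otimes O_i\to\A\otimes O_i$ be a homomorphism with reduction $\ol\iota$.
\begin{enumerate}
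\item There is an element $\ob(\iota,\A)\in\ol V$ which vanishes if and only if $\iota$ lifts to a homomorphism over $O_{i+1}$. It is additive in $\iota$, functorial in $\A$, and compatible with unramified extensions of $k$.
\item If another lift $\A'$ of $\A\otimes O_i$ differs from $\A$ by $\kappa\in\Hom(\ol W,\ol V)$, then
\[
\ob(\iota,\A')=\ob(\iota,\A)+\kappa(\omega_{\ol\iota}),
\]
with a suitable sign convention for $\kappa$.
\item If $p$ is odd, $i=2$ and $\ol\iota=0$, then $\ob(\iota,\A)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By smoothness, $\iota$ lifts to a morphism of schemes $\tilde\iota$. Then $\tilde\iota(x+y)-\tilde\iota(x)-\tilde\iota(y)$ is a symmetric $2$-cocycle on $\ol G$ with values in the vector group $\ol V$. Changing $\tilde\iota$ changes it by an arbitrary coboundary. Its class in $\Ext^1(\ol G,\Ga)\otimes\ol V=\ol V$ has the stated properties.

\sn
(ii) Choose an affine open covering $(U_r)$ of $\ol A$ with $\ol\iota(\ol G)\subset U_0$. Over each $U_r$ choose an isomorphism of schemes $\vartheta_r$ from $\A$ to $\A'$ which is the identity over $O_i$. The differences of the $\vartheta_r$ define a $\ol V$-torsor over $\ol A$. The functions $\vartheta_{r''}(x+y)-\vartheta_r(x)-\vartheta_{r'}(y)$ define a group law on it, which makes it the extension of $\ol A$ by $\ol V$ with class $\kappa$. The cocycles of $\vartheta_0\circ\tilde\iota$ and $\tilde\iota$ differ by the pullback of $\vartheta_0(x+y)-\vartheta_0(x)-\vartheta_0(y)$ under $\ol\iota$, and this represents $\ol\iota^*\kappa$.

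\sn
(iii) Write $G=\Spec\Lambda$. A nontrivial element of $G^D(\Ok)$ is a group-like unit $1+\varpi^wy$ with $w\ge1$ and $y\in\Lambda\smallsetminus\varpi\Lambda$. The comultiplication sends $y$ to $y\otimes1+1\otimes y+\varpi^wy\otimes y$. It follows that $u=y-\varpi^wy^2/2$ is additive modulo $\varpi^2$, and that its reduction spans $\Hom(\ol G,\Ga)$.

As $2$ is invertible, the formal group of $\A$ has coordinates in which the group law is additive modulo terms of degree $3$. Since $\ol\iota=0$, in these coordinates $\iota$ is $\varpi u\cdot v$ for a vector $v$ with entries in $\Ok$. The same formula defines a homomorphism over $O_3$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\A$ be an abelian scheme over $\Ok$ with $\Sigma(\A)\ne0$. Then there are $G\in\GG$ and a nonzero homomorphism $\iota\colon\ol G\to\ol A$ over $\F$ which lifts to $O_2$. If $p$ is odd, we may further require that every lift of $\iota$ to $O_2$ lifts to $O_3$.
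\end{prop}
\begin{proof}
Take $h\in S(\A[p^\infty])$ whose class in $\Sigma(\A)$ has order $p$. The schematic closure $G$ of its image in $\A[p^\infty]^{\uni}$ belongs to $\GG$. The preimage of $G$ in $\A[p]$ is an extension
\begin{equation}\label{eq:ext}
0\to\A[p]^{\mult}\to G'\to G\to0.
\end{equation}
The module $\Hom(\Z_p(1),\A[p^\infty]^{\mult}(\ol k))$ is divisible and unramified. So it contains an element $h_1$ with $ph_1=ph$, defined over a finite unramified extension $k'/k$. Then $h-h_1$ splits \eqref{eq:ext} over $k'$. Dually, we get a section of $G'^D\to(\A[p]^{\mult})^D$ over $k'$. It extends over $\O_{k'}$, because $(\A[p]^{\mult})^D$ is normal and $G'^D$ is finite. Hence \eqref{eq:ext} has a splitting $\tilde\iota$ over $\O_{k'}$.

A splitting of the special fiber of \eqref{eq:ext} is unique, so the reduction $\iota$ of $\tilde\iota$ descends to $\F$. Its obstruction vanishes over $k'$, hence $\iota$ lifts to $O_2$. Let $\iota_2$ be any lift, and let $p$ be odd. By Lemma \ref{lem:ob} (iii) over $k'$, the obstruction of $\iota_2-\tilde\iota$ is zero. So is that of $\tilde\iota$, and therefore so is that of $\iota_2$.
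\end{proof}

\section{Curves over a $p$-adic field}

\subsection*{Good reduction}
Lemma \ref{lem:dict} and Theorem \ref{thm:AV}, applied to the Jacobian, give the following by duality.

\begin{cor}\label{cor:curves}
If $X$ is a projective smooth curve over $k$ with good reduction and $X(k)\ne\emptyset$, then $p^R$ kills $\piram$. Moreover, Theorem \ref{thm:B} holds. \qed
\end{cor}

\subsection*{Bad reduction}
This subsection is not used later. For a normal projective model $\X$ of $X$, we define $\piram$ as the kernel of $\piab(X)^{\geo}\to\piab(\X)$. For $e<p-1$, the next result is due to Yoshida (\cite[Section 4]{Yos02}).

\begin{prop}\label{prop:ss}
If $\X$ is semistable and $X(k)\neq\emptyset$, then $p^R$ kills the $p$-primary part of $\piram$.
\end{prop}
\begin{proof}
The group $\J=\Pic^0_{\X/\Ok}$ is semi-abelian. Let $\Gamma_t\subset\Gamma_f$ be the toric and finite parts of $\J[p^\infty]$. By Grothendieck's orthogonality theorem (\cite[Expos\'e IX, Sections 5 and 7]{SGA7}), $J[p^\infty]/(\Gamma_t)_k$ is the generic fiber of $\Gamma=\Gamma_f^D$, and $\Gamma$ contains $\Gamma_f/\Gamma_t$ with \'etale quotient. Hence $\Gamma^{\mult}=\Gamma_f^{\mult}/\Gamma_t$.

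Take any $h\colon\mu_{p^n}\to J$. By Lemma \ref{lem:uni} (i) for $\Gamma^{\uni}$, the map $p^Rh$ factors through $(\Gamma_f^{\mult})_k$, so it extends to $\J$. By \eqref{eq:Ray}, the corresponding character vanishes on $\piram$.
\end{proof}

\begin{rem}\label{rem:bad}
Without a condition on the reduction, the exponent is unbounded over every $k$. Let $k'/k$ be a totally ramified cyclic extension of degree $p^n$, with group $\Delta$. Let $U\subset\PP(k[\Delta]^{\oplus3})$ be the locus where $\Delta$ acts freely. By the normal basis theorem, $U/\Delta$ has rational points $x$ and $x'$ such that the fiber over $x$ is split and the fiber over $x'$ is $\Spec k'$. Bertini's theorem gives a projective smooth curve $X\subset U/\Delta$ through both. No nontrivial subcovering of the induced $\Delta$-covering extends to an \'etale covering of $\X$, because $x'$ extends to an $\Ok$-point. Thus $\piram$ surjects onto $\Delta$.
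\end{rem}

\section{Curves with prescribed ramified part}\label{sec:real}

In this section we complete the proof of Theorem \ref{thm:A}.

\begin{thm}\label{thm:real}
Let $P$ be a finite abelian group with $p^RP=0$. There are projective smooth curves $X$ over $k$ of arbitrarily large genus, with good reduction and $X(k)\ne\emptyset$, such that $\piram\simeq P$.
\end{thm}

We fix the following data.
\begin{itemize}
\item $\M=\Spec\Lambda$: a unipotent finite flat group scheme with $S(\M)\simeq P$ (Lemma \ref{lem:uni}).
\item $H=\M^D$. The modules $\omega_H$ and $\omega_\M$ have finite length.
\item $m=2$ if $p$ is odd, and $m=3$ if $p=2$.
\end{itemize}
We use Poonen's Bertini theorem \cite[Theorem 1.2]{Poo04} in the following form. A smooth quasi-projective variety over $\F$ has smooth hypersurface sections of every large degree which contain a given rational point and avoid finitely many other given closed points of the ambient space.

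\subsection*{A surface}

\begin{lem}\label{lem:surface}
There are a projective smooth surface $\Y$ over $\Ok$ with $\ol Y(\F)\ne\emptyset$ and an $H$-torsor $\gamma\colon\ZZ\to\Y$, such that $\ZZ$ is a complete intersection in a projective space and $\gamma^*\O_\Y(1)$ is a power of $\O_\ZZ(1)$. Moreover,
\begin{equation}\label{eq:length}
\len H^0(\Y,\Omega^1_{\Y}\otimes k/\Ok)\le\len\omega_H,
\end{equation}
where differentials are taken relative to $\Ok$.
\end{lem}
\begin{proof}
The group $H$ consists of the group-like units of $\Lambda$. It acts by multiplication on the projective space $\PP$ of lines in $\Lambda^{\oplus3}$. Let $U\subset\PP$ be the open set where at least one of the three coordinates is a unit. Its complement has codimension $3$ in each fiber. The action on $U$ is free, since $1$ is the only group-like scalar.

The quotient $\PP/H$ is projective, and $U\to U/H$ is an $H$-torsor over an open subscheme of it (\cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}). In particular, $U/H$ is smooth. Cut the special fiber by $\dim\ol\PP-2$ successive hypersurfaces through a rational point of $U/H$. Choose each so that the intersection in $U/H$ stays smooth and the dimension of the intersection outside $U/H$ drops. Lifting the equations gives $\Y\subset U/H$, and we let $\ZZ$ be its preimage.

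There are exact sequences
\begin{gather*}
0\to\textstyle\bigoplus_i\O_\ZZ(-d_i)\to\Omega^1_\PP|_\ZZ\to\Omega^1_\ZZ\to0,\\
0\to\gamma^*\Omega^1_\Y\to\Omega^1_\ZZ\to\omega_H\otimes\O_\ZZ\to0.
\end{gather*}
Exactness on the left can be checked on the generic fiber, where $\gamma$ is \'etale. Write $\mathbb H^i(-)=H^i(\ZZ,-\otimes^{\mathbf L}_{\Ok}k/\Ok)$. On the complete intersection surface $\ol Z$ we have $H^0(\O)=\F$, $H^0(\O(-1))=0$ and $H^1(\O(j))=0$ for all $j$. The Euler sequence and d\'evissage give $\mathbb H^0(\Omega^1_\PP|_\ZZ)=0$ and $\mathbb H^1(\O_\ZZ(-d_i))=0$. Hence $\mathbb H^0(\Omega^1_\ZZ)=0$. By the second sequence, $\mathbb H^0(\gamma^*\Omega^1_\Y)$ is a quotient of
\[
\mathbb H^{-1}(\omega_H\otimes\O_\ZZ)=H^0(\ZZ,\omega_H\otimes\O_\ZZ)=\omega_H.
\]
As $\gamma$ is faithfully flat, \eqref{eq:length} follows.
\end{proof}

\subsection*{A family of curves}
Put $L=\O_\Y(d)$, with $d$ large. By Serre vanishing and duality we may assume
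\begin{equation}\label{eq:van}
H^1(\ol Y,L^n)=0\quad(n\ge1),\qquad H^1(\ol Y,\Omega^1\otimes L^{-1})=0.
\end{equation}
Choose $b\in H^0(\Y,L)$ whose zero scheme $\Cc$ is a smooth curve over $\Ok$ with $\ol C(\F)\ne\emptyset$. Let $K$ be its canonical sheaf, $g_0$ its genus, and $\ell=\deg L|_{\ol C}$. By \eqref{eq:van}, the map $H^0(\Y,L^n)\to H^0(\ol C,L^n)$ is surjective for $n\ge2$.

Asymptotic notation refers to $d\to\infty$ with $k$, $\M$ and $\Y$ fixed, and is uniform in all other choices. The degree $\ell$ is a constant multiple of $d^2$, while $\deg(K\otimes L^{-1})=O(d)$ by adjunction. Therefore
\begin{equation}\label{eq:num}
g_0=\ell/2+o(\ell),\qquad h^0(\ol C,K\otimes L^{-1})=o(\ell).
\end{equation}

We write $\Car$ for the Cartier operator, including its twists $K\otimes L^{pn}\to K\otimes L^n$. By Proposition \ref{prop:prime}, there is $a\in H^0(\Y,L^m)$ whose restriction to $\ol C$ has the following properties.
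\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item Its divisor is a single closed point $B$, with multiplicity one and degree $m\ell$.
\item If $p$ is odd, then $\Car(a^{(p+1)/2}\sigma)\notin\F a\sigma$ for all $0\ne\sigma\in H^0(\ol C,K\otimes L^{-1})$.
\item The covering $\ol X\colon z^m=a$ of $\ol C$ has an $\F$-rational point.
\end{enumerate}
Here $z$ is the tautological section on the total space of $L$. The curve $\ol X$ is smooth and geometrically connected by (A1).

Put $E=\bigoplus_{j=0}^{m-2}H^0(\Y,L^{m-j})$. For $t\in\varpi\Ok$ and $s=(s_j)\in\varpi E$, define a curve in the total space of $L$ over $\Y$ by
\begin{equation}\label{eq:family}
\X_{t,s}\colon\qquad b=tz,\qquad z^m=a+\sum_{j=0}^{m-2}s_jz^j.
\end{equation}
It is finite over $\Y$, and its special fiber is $\ol X$. So it is projective and smooth over $\Ok$, and it has a section by Hensel's lemma. Let $\J_{t,s}$ be its Jacobian. By \eqref{eq:Ray}, the pullback of $\ZZ$ gives a homomorphism $\M\to\J_{t,s}$.

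This homomorphism is a closed immersion. It suffices to check this on the special fiber, and since $p\nmid m$, it suffices to check it for $\ol\M\to\Pic^0_{\ol C}$. If the latter had a nontrivial kernel, then over $\ol\F$ the torsor $\ol Z|_{\ol C}$ would map faithfully flatly onto $\ol C\times H'$ for a nontrivial quotient $H'$ of $\ol H$. This is impossible, because $\ol Z|_{\ol C}$ is a complete intersection curve and so has only constant functions. We put
\[
\A_{t,s}=\J_{t,s}/\M.
\]
Its special fiber $\ol A$ does not depend on $(t,s)$.

\begin{lem}\label{lem:reduce}
If $\Sigma(\A_{t,s})=0$, then the generic fiber $X$ of $\X_{t,s}$ satisfies $\piram\simeq P$.
\end{lem}
\begin{proof}
As $\M$ is unipotent, $\J_{t,s}[p^\infty]^{\mult}\to\A_{t,s}[p^\infty]^{\mult}$ is an isomorphism. The left exactness of $S$ then gives an exact sequence $0\to S(\M)\to\Sigma(\J_{t,s})\to\Sigma(\A_{t,s})$. Now apply Lemma \ref{lem:dict}.
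\end{proof}

\subsection*{The Kodaira--Spencer map}
We omit the subscript when $(t,s)=(0,0)$. Then $\nu\colon\X\to\Cc$ is the covering $z^m=a$, and
\[
H^0(\X,\Omega^1)=\bigoplus_{i=0}^{m-1}H^0(\Cc,K\otimes L^i)z^{-i},\qquad
H^1(\X,\O)=\bigoplus_{i=0}^{m-1}H^1(\Cc,L^{-i})z^i.
\]
Serre duality pairs the summands with the same index. The isogeny $\J\to\A$ embeds these two lattices in $W=H^1(\A,\O)^*$ and $V=\Lie\A$, respectively. The first cokernel is $\omega_H$, since $H$ is the kernel of the dual isogeny. The second has the same length as $\omega_\M$.

The idempotent $\varepsilon=\nu^*\nu_*/m\in\End(\J)\otimes\Z_{(p)}$ projects onto the summands with $i=0$, and it is the identity on $\M$. Hence it acts on $\A$ as well, and $\J[p^\infty]\to\A[p^\infty]$ is an isomorphism on the $(1-\varepsilon)$-parts. We obtain $W=\bigoplus_iW_i$ and $V=\bigoplus_iV_i$, where
\[
W_i=H^0(\Cc,K\otimes L^i)z^{-i},\qquad V_i=H^1(\Cc,L^{-i})z^i\qquad(i\ge1),
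\]
and
\begin{equation}\label{eq:index}
W_0/H^0(\Cc,K)\simeq\omega_H,\qquad\len V_0/H^1(\Cc,\O)=\len\omega_\M.
\end{equation}

The construction of $\X_{t,s}$ and $\A_{t,s}$ works equally over the power series ring $\Ok[\![t,s]\!]$. The Kodaira--Spencer map of the resulting abelian scheme at $(0,0)$ is an $\Ok$-linear map
\[
\kappa\colon\Ok\partial_t\oplus E\to\Hom(W,V).
\]
We denote its reduction by $\kappa$ as well. Changing $(t,s)$ by $\varpi^iv$ changes the lift $\A_{t,s}\otimes O_{i+1}$ of $\A_{t,s}\otimes O_i$ by $\kappa(\ol v)$. Kodaira--Spencer classes are functorial for the isogeny and for the Abel--Jacobi map. So on $H^0(\X,\Omega^1)$, the map $\kappa(v)$ is, up to sign, the cup product with the Kodaira--Spencer class $\theta(v)\in H^1(\X,T_\X)$ of the family of curves (\textit{cf.} \cite[Section 2]{OS80}).

The first lemma describes the effect of the parameter $t$.

\begin{lem}\label{lem:t}
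There are an injective linear map $\alpha\colon\ol W_0\to\ol V_1$ and a linear map $\beta\colon\ol W_1\to\ol V_0$ of rank at least $g_0-O(1)$ with the following properties. For all $\xi\in\ol E$ and $\omega=\sum_i\omega_i\in\ol W$, we have $\kappa(\partial_t+\xi)(\omega_0)=\alpha(\omega_0)$, and the $\ol V_0$-component of $\kappa(\partial_t+\xi)(\omega)$ is $\beta(\omega_1)$.
\end{lem}
\begin{proof}
We first work over $\Ok$, with $\xi\in E$ and $\theta=\theta(\partial_t+\xi)$. Let $\epsilon\in H^1(\Cc,T_\Cc\otimes L^{-1})$ be the class of the conormal sequence
\begin{equation}\label{eq:conormal}
0\to L^{-1}|_\Cc\to\Omega^1_\Y|_\Cc\to K\to0,
\end{equation}
and let $\delta\colon H^0(\Cc,K)\to H^1(\Cc,L^{-1})$ be its connecting map. Lift $\partial_t+\xi$ locally to vector fields on the family \eqref{eq:family}, and project them to $\Y$. This gives local sections $w$ of $\nu^*(T_\Y|_\Cc)$ whose differences represent $d\nu(\theta)$. The equation $b=tz$ gives $w(b)=z$. Hence $d\nu(\theta)=\pm z\,\nu^*\epsilon$, and
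\[
\theta\cup\nu^*\eta=\pm\delta(\eta)z\qquad(\eta\in H^0(\Cc,K)).
\]
Thus $\kappa(\partial_t+\xi)|_{W_0}$ is the unique linear extension of $\pm z\delta$. Since $\kappa$ is integral, it is a map $\alpha\colon W_0\to V_1$. The form $\langle\theta\cup\omega,\eta\rangle$ is symmetric. So the $V_0$-component of $\kappa(\partial_t+\xi)(\omega)$ is $\beta(\omega_1)$, where $\beta$ is, up to sign, the transpose of $\delta$ followed by $H^1(\Cc,\O)\subset V_0$.

We now show that $\alpha$ is injective modulo $\varpi$. By \eqref{eq:conormal}, the kernel of $\delta\otimes k/\Ok$ is a quotient of $H^0(\Cc,\Omega^1_\Y|_\Cc\otimes k/\Ok)$. By \eqref{eq:van}, the latter is a quotient of $H^0(\Y,\Omega^1_\Y\otimes k/\Ok)$. So this kernel has length at most $\len\omega_H$, by \eqref{eq:length}. On the other hand, $\delta\otimes k/\Ok$ factors, up to sign, as
\[
H^0(\Cc,K)\otimes k/\Ok\surj W_0\otimes k/\Ok\xrightarrow{\ \alpha\ }V_1\otimes k/\Ok.
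\]
By \eqref{eq:index}, the kernel of the first arrow already has length $\len\omega_H$. The second arrow is therefore injective, and its restriction to the $\varpi$-torsion is the reduction of $\alpha$.

It follows from \eqref{eq:index} that $\delta$ has rank at least $g_0-\len\omega_H$ modulo $\varpi$, and then that $\beta$ has rank at least $g_0-\len\omega_H-\len\omega_\M$ modulo $\varpi$.
\end{proof}

The second lemma describes the effect of $s$. It relies on the branch divisor being the spectrum of a field $\F(B)$.

\begin{lem}\label{lem:s}
Let $\omega=\omega_0+\sum_{i\ge1}\phi_iz^{-i}\in\ol W$. Assume that
\begin{equation}\label{eq:nonvan}
\phi_1(B)\ne0,\qquad\text{or}\qquad m=3,\ \phi_1=0,\ \phi_2(B)\ne0.
\end{equation}
Then the linear map $\ol E\to\ol V$, $\xi\mapsto\kappa(\xi)(\omega)$, has rank at least $(m-1)\ell-o(\ell)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:t} we have $\kappa(\xi)(\omega_0)=0$. Let $\xi_j$ lie in the $j$-th summand of $\ol E$. The corresponding first order deformation of $\ol X\to\ol C$ is trivialized away from $B$ by \'etaleness. Near $B$ it is trivialized by the coordinate $z$, once we fix a trivialization of $L$. The two trivializations differ by the vector field $\pm\xi_jz^j\,\partial/\partial a$. For $1\le i,l\le m-1$ and $\psi\in H^0(\ol C,K\otimes L^l)$ we get
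\[
\langle\theta(\xi_j)\cup\phi_iz^{-i},\psi z^{-l}\rangle
=\pm\Tr_{\F(B)/\F}\Res_{z=0}\Bigl(\frac{\xi_j\phi_i\psi}{(da)^2}\,z^{j-i-l}\,da\Bigr).
\]
The fraction is a power series in $a=z^m$, and $da=mz^{m-1}dz$. So the pairing is zero unless $i+l=m+j$, and in that case it is
\begin{equation}\label{eq:pair}
\pm m\Tr_{\F(B)/\F}\Bigl(\frac{\xi_j\phi_i\psi}{(da)^2}(B)\Bigr).
\end{equation}

Suppose that $i+l=m+j$ and $\phi_i(B)\ne0$. Then \eqref{eq:pair} is the restriction of a nondegenerate bilinear form on the $m\ell$-dimensional space $\F(B)$. By Riemann--Roch and \eqref{eq:num}, the values of $\xi_j$ at $B$ fill a subspace of dimension at least $(m-j)\ell-g_0$. Those of $\psi$ fill a subspace of dimension at least $l\ell+g_0-o(\ell)$. As a form in $(\xi_j,\psi)$, the expression \eqref{eq:pair} therefore has rank at least
\[
(m-j)\ell+l\ell-m\ell-o(\ell)=(m-i)\ell-o(\ell).
\]
If $\phi_1(B)\neq0$, take $(j,l)=(0,m-1)$; only $i=1$ contributes. In the other case only $i=2$ occurs. The pairing is then block diagonal with blocks $(j,l)=(0,1)$ and $(1,2)$, and each block has rank at least $\ell-o(\ell)$.
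\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We take $t=\varpi$. By Lemma \ref{lem:reduce}, it suffices to find $s\in\varpi E$ with $\Sigma(\A_{\varpi,s})=0$ for each large $d$. For $G\in\GG$, let $\mathcal N_G$ be the set of nonzero homomorphisms $\ol G\to\ol A$ that lift to $\A_{\varpi,s}\otimes O_2$ for at least one $s$. Given $\iota\in\mathcal N_G$, write
\[
\iota_0=\varepsilon\iota,\qquad\iota'=(1-\varepsilon)\iota,\qquad
\omega_{\iota_0}=\omega_0\in\ol W_0,\qquad\omega_{\iota'}=\omega'=\sum_{i\ge1}\phi_iz^{-i}.
\]

\sn
\textbf{(First order constraints)} By Lemma \ref{lem:ob}, there is $\xi\in\ol E$ with
\begin{equation}\label{eq:ob}
\ob(\iota_0,\A\otimes O_2)+\ob(\iota',\A\otimes O_2)+\kappa(\partial_t+\xi)(\omega_0+\omega')=0.
\end{equation}
By functoriality for $\varepsilon$, the first term lies in $\ol V_0$ and the second in $\bigoplus_{i\ge1}\ol V_i$. If $\iota'=0$, the $\ol V_1$-component of \eqref{eq:ob} reads $\alpha(\omega_0)=0$, and then $\iota=0$ by Lemmas \ref{lem:t} and \ref{lem:form}. Hence $\omega'\ne0$. The $\ol V_0$-component of \eqref{eq:ob} is
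\begin{equation}\label{eq:trace}
\beta(\phi_1z^{-1})=-\ob(\iota_0,\A\otimes O_2),
\end{equation}
which does not involve $\xi$. There are at most $\#\ol W_0=q^{g_0}$ choices for $\iota_0$. As $\dim\ol W_1=\ell+g_0-1$, equation \eqref{eq:trace} leaves at most $q^{\ell+O(1)}$ choices of $\phi_1$ for each $\iota_0$.

\sn
\textbf{(The number of candidates)} We claim that $\omega_\iota$ satisfies \eqref{eq:nonvan} for every $\iota\in\mathcal N_G$, and that
\begin{equation}\label{eq:count}
\#\mathcal N_G\le q^{g_0+\ell+O(1)}=q^{3\ell/2+o(\ell)}.
\end{equation}
The element $\omega'$ is a regular differential on $\ol X$. Since the Cartier operator is adjoint to Frobenius, Lemma \ref{lem:form} gives $\Car(\omega')=c\,\omega'$ with $c=c_G$.

Let $p$ be odd. Then $\iota$ is determined by $\iota_0$ and $\phi_1\neq0$, which gives \eqref{eq:count}. From $z^{-1}=a^{(p-1)/2}z^{-p}$ we get $\Car(a^{(p-1)/2}\phi_1)=c\phi_1$. If $\phi_1(B)=0$, then $\phi_1=a\sigma$ with $0\neq\sigma\in H^0(\ol C,K\otimes L^{-1})$, contrary to (A2).

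Let $p=2$. From $z^{-1}=az^{-4}$ we get
\[
\Car(\phi_2)=c\phi_1,\qquad\Car(a\phi_1)=c\phi_2.
\]
Since $\deg(K\otimes L)<3\ell=\deg B$, a nonzero $\phi_1$ does not vanish at $B$. If $c\ne0$, then $\phi_1$ determines $\phi_2$ and is nonzero, so the claim follows.

Suppose that $p=2$ and $c=0$. In characteristic $2$, the zeros of a nonzero form killed by $\Car$ have even order. If $\phi_1\ne0$, then $a\phi_1$ has a simple zero at $B$, so we must have $\phi_1=0$. Then $\phi_2\ne0$, and $\phi_2(B)\neq0$ because $\deg(K\otimes L^2)<2\deg B$. Finally, $\phi_2$ is a section of $\mathcal B\otimes L$, where $\mathcal B=\Ker(\Car\colon F_*K\to K)$. This kernel is a line bundle with Euler characteristic $0$, so $h^0(\mathcal B\otimes L)=\ell$ because $\ell>g_0-1$. There are thus at most $q^\ell$ choices for $\phi_2$, and the claim follows again.

\sn
\textbf{(The choice of $s$)} Give $\varpi E$ its Haar probability measure, and fix $\iota\in\mathcal N_G$. Let $\rho$ be the rank of $\xi\mapsto\kappa(\xi)(\omega_\iota)$. By the claim and Lemma \ref{lem:s}, we have $\rho\ge(m-1)\ell-o(\ell)$. Let $T_\iota$ be the set of $s$ for which $\iota$ has the lifting properties of Proposition \ref{prop:crit} with respect to $\A_{\varpi,s}$.

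By Lemma \ref{lem:ob} (ii), the classes in $\varpi E/\varpi^2E$ for which $\iota$ lifts to $O_2$ form an affine subspace of codimension $\rho$. So $T_\iota$ has measure at most $q^{-\rho}$. For $p=2$ this is at most $q^{-2\ell+o(\ell)}$.

Let $p$ be odd. For each class in this subspace, fix a lift $\iota_2$ of $\iota$ to $O_2$. For $s\in T_\iota$ in this class, $\iota_2$ lifts to $O_3$. By Lemma \ref{lem:ob} (ii) with $i=2$, this happens for a proportion at most $q^{-\rho}$ of the class. So $T_\iota$ has measure at most $q^{-2\rho}$, which is again at most $q^{-2\ell+o(\ell)}$.

By Proposition \ref{prop:crit}, every $s$ with $\Sigma(\A_{\varpi,s})\ne0$ lies in some $T_\iota$. By \eqref{eq:count}, the union of these sets has measure at most
\[
\#\GG\cdot q^{3\ell/2+o(\ell)}\cdot q^{-2\ell+o(\ell)}.
\]
This tends to $0$ as $d\to\infty$, so the required $s$ exists for all large $d$.
\end{proof}

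\appendix
\section{Prime divisors in a linear system}

We keep the notation of Section \ref{sec:real} and construct the section $a$ used there.

\begin{prop}\label{prop:prime}
For $d$ large, there is $a\in H^0(\ol C,L^m)$ satisfying \textup{(A1)}, \textup{(A2)} and \textup{(A3)}.
\end{prop}
\begin{proof}
Put $h=\#\Pic^0(\ol C)$. The functional equation of the zeta function gives
\[
\log h=g_0\log q+\sum_{n\ge1}\frac{\#\ol C(\F_{q^n})-q^n-1}{nq^n}.
\]
For any fixed $n_0$, the terms with $n\le n_0$ are bounded independently of $d$, because $\ol C\subset\ol Y$. By Weil's bound, the other terms contribute $O(g_0q^{-n_0/2})$. Hence $h\le q^{g_0+o(\ell)}$.

Fix $x_0\in\ol C(\F)$, and let $\chi$ be a nontrivial character of the group $\Pic(\ol C)/\Z x_0$ of order $h$. The Riemann hypothesis for its $L$-function (\cite[Chapter 9]{Ros02}) gives
\[
\Bigl|\sum_{\deg x\mid n}\deg(x)\,\chi(x)^{n/\deg x}\Bigr|\le(2g_0-2)q^{n/2},
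\]
where $x$ runs over closed points. Take $n=m\ell$. By orthogonality, the number of closed points in the linear system $|L^m|$ is $(q^n/h+O(g_0q^{n/2}))/n$. By \eqref{eq:num}, this is at least $q^{n-g_0-o(\ell)}$. As $h^0(L^m)=n+1-g_0$, a proportion at least $q^{-o(\ell)}$ of all sections satisfies (A1).

Now let $p$ be odd. By Weil's bound there is a closed point $y$ of degree $\lfloor\ell/(2p)\rfloor$. Neither a nonzero $\sigma\in H^0(\ol C,K\otimes L^{-1})$ nor a section satisfying (A1) vanishes at $y$, for degree reasons. Choose a local parameter $\tau$ and a trivialization of $L$ at $y$, and expand $a=\sum a_i\tau^i$ and $\sigma=\sum\sigma_i\tau^id\tau$ over $\F(y)$. Since $2\ell-p\deg y>2g_0-2$, the vector $(a_0,\dots,a_{p-1})$ is uniformly distributed in $\F(y)^p$ as $a$ runs over $H^0(\ol C,L^2)$.

If $\Car(a^{(p+1)/2}\sigma)=ca\sigma$, then the coefficient of $\tau^{p-1}d\tau$ in $a^{(p+1)/2}\sigma$ equals $(ca_0\sigma_0)^p$. This coefficient is $\frac{p+1}{2}a_0^{(p-1)/2}\sigma_0a_{p-1}$ plus terms involving only $\sigma$ and $a_0,\dots,a_{p-2}$. So for $a_0\ne0$, the relation determines $a_{p-1}$ from $\sigma$, $c$ and $a_0,\dots,a_{p-2}$. Summing over $\sigma$ and $c$, the proportion of sections that satisfy (A1) but not (A2) is at most
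\[
q^{1+h^0(K\otimes L^{-1})-\deg y}=q^{-\ell/(2p)+o(\ell)}.
\]
For large $d$ this is smaller than the proportion satisfying (A1).

Thus, for every $p$, some $a$ satisfies (A1) and (A2). Both conditions are preserved when $a$ is multiplied by an element of $\F^\times$. Since $a(x_0)\ne0$, we can scale $a$ so that $a(x_0)$ is an $m$-th power, which gives (A3).
\end{proof}

\begin{thebibliography}{BMS18}

\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[Blo81]{Blo81} S.~Bloch, \emph{Algebraic $K$-theory and classfield theory for arithmetic surfaces}, Ann. of Math. \textbf{114} (1981), 229--265.

\bibitem[Bon06]{Bon06} M.~V.~Bondarko, \emph{The generic fibre of finite group schemes; a ``finite wild'' criterion for good reduction of Abelian varieties}, Izv. Math. \textbf{70} (2006), 661--691.

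\bibitem[GH23]{GH23} E.~Gazaki and T.~Hiranouchi, \emph{Abelian geometric fundamental groups for curves over a $p$-adic field}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023), 905--946. Numbering as in arXiv:2201.05982.

\bibitem[Hir21]{Hir21} T.~Hiranouchi, \emph{Galois symbol maps for abelian varieties over a $p$-adic field}, Acta Arith. \textbf{197} (2021), 137--157.

\bibitem[KS83]{KS83} K.~Kato and S.~Saito, \emph{Unramified class field theory of arithmetical surfaces}, Ann. of Math. \textbf{118} (1983), 241--275.

\bibitem[KL81]{KL81} N.~M.~Katz and S.~Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. \textbf{27} (1981), 285--319.

\bibitem[Oor66]{Oor66} F.~Oort, \emph{Commutative group schemes}, Lecture Notes in Math. 15, Springer, 1966.

\bibitem[Oor71]{Oor71} F.~Oort, \emph{Finite group schemes, local moduli for abelian varieties, and lifting problems}, Compositio Math. \textbf{23} (1971), 265--296.

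\bibitem[OS80]{OS80} F.~Oort and J.~Steenbrink, \emph{The local Torelli problem for algebraic curves}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem[Poo04]{Poo04} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.

\bibitem[Ray70]{Ray70} M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.

\bibitem[Ray79]{Ray79} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque \textbf{64} (1979), 87--148.

\bibitem[Ros02]{Ros02} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Math. 210, Springer, 2002.

\bibitem[Sai85]{Sai85} S.~Saito, \emph{Class field theory for curves over local fields}, J. Number Theory \textbf{21} (1985), 44--80.

\bibitem[Ser88]{Ser88} J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Math. 117, Springer, 1988.

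\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[TO70]{TO70} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. \textbf{3} (1970), 1--21.

\bibitem[WW80]{WW80} W.~C.~Waterhouse and B.~Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980), 550--568.

\bibitem[Yos02]{Yos02} T.~Yoshida, \emph{Abelian \'etale coverings of curves over local fields and its application to modular curves}, preprint UTMS 2002--8, University of Tokyo, 2002.

\end{thebibliography}

\end{document}
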